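# Dynamics beyond the condensation threshold in scalar active matter: onset, slow relaxation and permanent memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalar active matter with a diffusivity edge is studied in a time-dependent harmonic trap after its density has reached the edge. The existing description of this regime, a Gaussian gas with a point condensate, does not solve the conservation equation. We determine the actual dynamics and show that the earlier condensate fraction is an upper bound. For non-decreasing stiffness, the condensate is a ball whose radius obeys a closed integral equation. Its mass sets in as $(t-t_c)^{1+d/2}$, and the heat capacity has no jump at finite times. In a static trap with $d\ge3$, the steady state is approached as $t^{-2/(d-2)}$, with an exact amplitude. Finally, we find all the condensate fractions that a protocol ending in a given trap can leave behind. For $d\le2$ only the Bose-Einstein value is possible. For $d\ge3$, a single compression pulse can permanently store any fraction between that value and one, at any effective temperature.

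## I. Introduction

Self-propelled particles can aggregate without attracting each other, because their transport coefficients depend on the local density [1]. A simple instance is the diffusivity edge of Golestanian [2], in which diffusion stops above a density $\rho_c$. The steady state in a harmonic trap then has the condensate fraction of an ideal Bose gas. The model has been extended to periodic [3] and driven [4] potentials, and edges have been obtained for magnetic microswimmers [5] and for swimmers that share a fuel supply [6].

Berx [7] made the trap time dependent and found the exact time $t_c$ at which a Gaussian cloud first reaches the edge. For later times, he continued the solution as a Gaussian of height $\rho_c$ plus a point mass. This profile underlies his condensate fraction, time-dependent thermodynamics and reentrant phase diagram. (The thesis [8] also concerns the dynamics of active condensation; we have not been able to consult it.)

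Related equations have been studied in mathematics. Fornaro *et al.* [9] treated saturating diffusion in one dimension, where mass beyond a critical value collects in a point. For fast diffusion, Carrillo, Gómez-Castro and Vázquez [10] showed that a quadratic minimum produces a point mass only after infinite time. Brezis and Friedman [11] showed that sufficiently fast diffusion cannot spread such a mass. To our knowledge, the growth laws and attainable final states derived below have not been obtained before.

Section II formulates the dynamics beyond the edge and bounds the condensate fraction for every protocol. Section III gives the onset and relaxation laws, and Sec. IV their thermodynamic consequences. Section V treats pulsed and periodic protocols, and Sec. VI concludes. The longer proofs are in the appendices.

## II. Scalar active matter with diffusivity edge

We use the model of Ref. [7], with unit mobility, diffusivity $T\,\Theta(\rho_c-\rho)$, where $T=k_{\rm B}T_{\rm eff}>0$, and potential $U=\gamma(t)r^2$. With $\kappa=2\gamma$, the conservation law is

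$$
\partial_t\rho=T\nabla^2\min(\rho,\rho_c)+\kappa(t)\,\nabla\cdot(\mathbf r\rho). \tag{1}
$$

The protocol is piecewise continuous and may have either sign. The initial state is a Gaussian of mass $N$, variance $\sigma^2$ and height $\bar\rho<\rho_c$. We write $\nu=d/2$, use $\simeq$ when a ratio tends to one, and denote the regularised lower incomplete gamma function by $P(\nu,x)$.

Below the edge, the solution is $\rho_c\,z\,e^{-r^2/2f}$, with

$$
a(t)=e^{\int_0^t\kappa},\qquad f(t)=\frac{\sigma^2+2T\int_0^ta^2}{a^2},\qquad z(t)=\frac{N}{\rho_c(2\pi f)^{\nu}}. \tag{2}
$$

We use these definitions at all times. The threshold time $t_c$ is the first time at which $z=1$.

For $z>1$, Ref. [7] takes

$$
\rho=N_c\,\delta(\mathbf r)+\rho_ce^{-r^2/2f},\qquad N_c/N=1-1/z. \tag{3}
$$

Inserting this in Eq. (1) leaves the residual $-(\dot z/z)\rho_ce^{-r^2/2f}$ at every $r>0$. Thus Eq. (3) is not a solution while $z$ changes: it moves particles from the whole cloud into the origin without a current to carry them.

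To find the solution, we follow the drift. Set $\mathbf y=a\mathbf r$, $\tau=T\int_0^ta^2$ and $u=a^{-d}\rho$. Equation (1) becomes

$$
\partial_\tau u=\nabla^2v,\qquad v=\min(u,\theta),\qquad \theta(\tau)=\rho_ca^{-d}. \tag{4}
$$

The protocol now enters only through the moving threshold $\theta$. We call $v$ the gas, and write $u_G$ for the solution of the ordinary heat equation with the same initial state. Its height is $z\theta$ and its variance is $\sigma^2+2\tau=a^2f$.

Equation (4) has a unique bounded, integrable weak solution (Appendix A). It is radially non-increasing, and $\sup u$ does not increase in time. Hence $\rho\le\bar\rho\,a^d$, and no point mass forms in finite time. Any two solutions with the same protocol satisfy Kato's inequality,

$$
\partial_\tau(u_1-u_2)_+\le\nabla^2(v_1-v_2)_+ , \tag{5}
$$

where $x_+=\max(x,0)$. In particular, $\int(u_1-u_2)_+$ never increases.

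The condensate fraction is the mass in excess of the edge, $\phi_c=N^{-1}\int(\rho-\rho_c)_+$. For a point condensate this is the usual $N_c/N$. For every protocol,

$$
P\big(1+\nu,\,(\ln z)_+\big)\;\le\;\phi_c(t)\;\le\;1-\frac1{z_*},\qquad z_*=\max\Big\{1,\max_{t'\le t}z(t')\Big\}. \tag{6}
$$

For the upper bound, note that $u_G/z_*$ stays below $\theta$ up to time $t$, so it solves Eq. (4). It starts below $u$, and Eq. (5) gives $v\ge u_G/z_*$.

For the lower bound, let $\chi$ solve the backward heat equation, ending at the indicator function of a centred ball $B$. Then $\frac{d}{d\tau}\int u\chi=-\int(u-v)\nabla^2\chi$. This is non-negative, because $u-v$ is a positive superposition of indicators of centred balls and $\chi$ is radially non-increasing. Therefore $\int_Bu\ge\int_Bu_G$. Choosing $B=\{u_G>\theta\}$ gives $N\phi_c\ge\int(u_G-\theta)_+$, which evaluates to the left side of Eq. (6).

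While $z$ increases, the upper bound is the fraction in Eq. (3). The lower bound is attained at $T=0$, where $u=u_G$.

## III. The condensation transition

In this section, $\kappa\ge0$ is continuous, non-decreasing and $C^1$ for $t>0$, and $t_c<\infty$. We call such protocols monotone. They include the power laws $\gamma=\alpha t^\beta$ with $\beta\ge0$ of Ref. [7]; for $\beta=0$, condensation requires $T<T_c^\infty=(\kappa/2\pi)(N/\rho_c)^{2/d}$.

We introduce a time $s$, with primes on functions denoting $d/ds$, and two measures of the compression rate:

$$
s=\tfrac12\ln\Big(1+\frac{2\tau}{\sigma^2}\Big),\qquad S=1-\frac{T}{\kappa f},\qquad \epsilon=\frac{z'}{z}=\frac{d\,S}{1-S}. \tag{7}
$$

Equation (2) gives $\dot s=T/f$ and

$$
S'=\dot\kappa/\kappa^2-2S. \tag{8}
$$

Since $z$ must rise to reach one, $S$ is positive at some time before $t_c$. By Eq. (8), it then remains positive.

For monotone protocols, matter that has condensed never evaporates (Appendix B). The region $\rho\ge\rho_c$ is a ball of radius $R(t)$, and $aR$ is non-decreasing. An element that joined this core at time $t_1$ has density $\rho_c[a(t)/a(t_1)]^d$. With $Q=R^2/2f$, the radius obeys the closed equation

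$$
1-\frac1{z(s)}=\int_{s_c}^{s}\frac{d+\epsilon(s_1)}{z(s_1)}\,e^{d(s-s_1)}\,P\!\left(\nu,\frac{Q(s_1)}{e^{2(s-s_1)}-1}\right)ds_1 , \tag{9}
$$

and the condensate grows at the rate

$$
\phi_c'=\frac{d+\epsilon}{z}\,\frac{Q^\nu}{\Gamma(1+\nu)}. \tag{10}
$$

Just after $t_c$, the core grows self-similarly (Appendix C):

$$
R^2\simeq4\ell T(t-t_c),\qquad \phi_c\simeq\frac{d\,\kappa}{\Gamma(2+\nu)}\Big(\frac{2\ell T}{f}\Big)^{\nu}(t-t_c)^{1+d/2}. \tag{11}
$$

Here $\kappa$ and $f$ are taken at $t_c$, and $\ell>0$ is the unique root of

$$
\int_0^\infty(1+x/\ell)^{-\nu}e^{-x}\,dx=S(t_c). \tag{12}
$$

This is Frank's condition for a sphere growing into a supercooled melt [12], with $S$ as the Stefan number. In three dimensions the onset exponent is $5/2$, whereas Eq. (3) gives $1$.

At long times it is convenient to use the supersaturation $\delta\ge0$, defined by

$$
1-\phi_c=(1+\delta)/z .
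$$

It is the relative error of the gas fraction in Eq. (3). For power-law protocols and $d\ge2$, Appendix D shows that $\delta\to0$ and that the memory in Eq. (9) drops out:

$$
\delta\simeq\Lambda(Q),\qquad \Lambda(Q)=\begin{cases}\dfrac{d}{d-2}\,Q,& d\ge3,\\[2mm] Q\ln(1/Q),& d=2.\end{cases} \tag{13}
$$

For the constant protocol, the fraction tends to the Bose-Einstein value $\phi_B=1-(T/T_c^\infty)^{d/2}$ of Ref. [2]. The approach is

$$
\frac{\phi_B-\phi_c}{1-\phi_B}\;\begin{cases}\simeq C\,e^{-\kappa t},& d=1,\\[1mm] =\exp\!\big[-(2+o(1))\sqrt{\kappa t}\,\big],& d=2,\\[1mm] \simeq\big[(\nu-1)\,c_d\,\kappa t\big]^{-2/(d-2)},& d\ge3,\end{cases} \tag{14}
$$

where $C>0$ and $c_d=2(1-1/\nu)^\nu/\Gamma(\nu)$. In three dimensions,

$$
\phi_B-\phi_c\simeq(1-\phi_B)\,\frac{27\pi}{4\,\kappa^2t^2}. \tag{15}
$$

The amplitude does not depend on the initial width. Equation (3) would instead give $e^{-2\kappa t}$ in every dimension. The actual relaxation is slow because the core shrinks, and so becomes an ever smaller target for the remaining gas.

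For $\beta>0$ and $d\ge2$, Eq. (13) holds with

$$
Q\simeq\left[\frac{\beta\,\Gamma(1+\nu)}{4\alpha\,t^{1+\beta}}\right]^{2/d}. \tag{16}
$$

The linear protocol in three dimensions therefore has $\delta\simeq3\,[3\sqrt\pi/(16\alpha t^2)]^{2/3}$. For $d\ge3$, the lag behind the trap scales as the power $2/d$ of the driving rate $\dot\kappa/\kappa^2$, so there is no linear-response regime.

## IV. Generalised thermodynamics

Multiplying Eq. (1) by $r^2$ shows that $m=\int r^2\rho$ obeys

$$
\dot m=2dNT(1-\phi_c)-2\kappa m. \tag{17}
$$

The mean potential energy is therefore, for any protocol,

$$
\langle U\rangle=dN\gamma(t)\left[f(t)-\frac{2T}{a(t)^2}\int_0^ta(t_1)^2\,\phi_c(t_1)\,dt_1\right]. \tag{18}
$$

Fix a monotone protocol and a time $t$, and let $T_c(t)>0$ be the temperature at which $t_c=t$. The first term of Eq. (18) is linear in $T$, and the second vanishes for $T\ge T_c(t)$. At the threshold, $\partial_tz>0$ and $\partial_Tz<0$, so just below $T_c$ the delay $t-t_c$ is proportional to $T_c-T$. Equation (11) holds locally uniformly in $T$ and gives

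$$
\langle U\rangle-dN\gamma f\simeq-A(t)\,\big[T_c(t)-T\big]^{2+d/2},\qquad A(t)>0. \tag{19}
$$

The heat capacity $\partial\langle U\rangle/\partial T$ thus has the same value on both sides of $T_c(t)$. The finite-time jump reported in Ref. [7] is a consequence of Eq. (3).

For the constant protocol, Eqs. (14) and (17) give $\langle U\rangle\to\nu NT(1-\phi_B)$. The steady-state jump of Ref. [2] is recovered when the limit $t\to\infty$ is taken before the derivative.

## V. Pulsed and periodic protocols

If the trap is weakened, the core can evaporate. It also keeps shrinking as long as the trap confines, and for $d\ge3$ this can halt the evaporation. Consider any protocol with $a(t)\to\infty$, and define

$$
\mathcal M=\frac{(\bar\rho/\rho_c)\,\sigma^2}{(d-2)\,T\int_0^\infty a^{2-d}\,dt}.
$$

If $d\ge3$ and $\mathcal M>1$, the condensate is permanent:

$$
\liminf_{t\to\infty}\phi_c(t)\ \ge\ P(\nu,\ln\mathcal M)>0. \tag{20}
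$$

To prove this, test Eq. (4) with $\chi=\min\{1,(Y/|\mathbf y|)^{d-2}\}$, the electrostatic potential of a sphere of radius $Y$. The measure $-\nabla^2\chi$ is positive and has mass $(d-2)\Omega_dY^{d-2}$, where $\Omega_d$ is the area of the unit sphere. Since $v\le\theta$, at all times

$$
\int u\chi\ \ge\ NP\Big(\nu,\frac{Y^2}{2\sigma^2}\Big)+\Omega_dY^{d-2}\left[\bar\rho\sigma^2e^{-Y^2/2\sigma^2}-(d-2)\int_0^\infty\theta\,d\tau\right].
$$

The first two terms are the initial value of $\int u\chi$. Because $\int\theta\,d\tau=\rho_cT\int a^{2-d}dt$, the bracket vanishes for $Y^2=2\sigma^2\ln\mathcal M$. On the other hand, for any $L>Y$,

$$
\int u\chi\le N\phi_c+\theta\,|B_L|+N(Y/L)^{d-2},
$$

where $B_L$ is the centred ball of radius $L$. Letting $t\to\infty$ and then $L\to\infty$ proves Eq. (20).

Now consider all protocols that equal a given $\kappa_\infty>0$ after some finite time. Let $\phi_B=[1-(T/T_c^\infty)^{d/2}]_+$ refer to this final trap. Appendix E shows that $\phi_c$ always converges to a limit $\phi_c^\infty$, and that the set of attainable limits is exactly

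$$
\{\phi_c^\infty\}=\begin{cases}\{\phi_B\},& d=1,2,\\ [\phi_B,\,1),& d\ge3.\end{cases} \tag{21}
$$

For $d\ge3$, every value in this interval is produced by one rectangular pulse of any prescribed duration and suitable height. This includes $T>T_c^\infty$, where the steady-state theory has no condensate. In three dimensions, the final state is therefore not determined by $N$, $T$ and the trap.

We turn to the periodic protocols $\gamma=\gamma_0+\cos\omega t$, for which $a=\exp[2\gamma_0t+(2/\omega)\sin\omega t]$. Reference [7] treats $\gamma_0=0$. At $T=0$, the lower bound in Eq. (6) is exact, so the largest fraction reached in a cycle is

$$
\phi_{c,\max}=P\Big(1+\frac d2,\ \Big[\frac{2d}{\omega}+\ln\frac{\bar\rho}{\rho_c}\Big]_+\Big). \tag{22}
$$

For the parameters used there ($d=3$, $\omega=3$, $\sigma=1$, $\bar\rho/\rho_c=2/3$), this is $0.33$, compared with $0.80$ from Eq. (3).

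A positive mean stiffness can end the reentrance altogether. For $\gamma_0>0$ and $d\ge3$, bounding the sine by $-1$ in $\mathcal M$ shows that the condensate is permanent whenever

$$
T<2\gamma_0\,\sigma^2\,(\bar\rho/\rho_c)\,e^{-2(d-2)/\omega}. \tag{23}
$$

This can happen even though $z$ falls below one in every cycle. At late times with $\sin\omega t=\mp1$, the variance tends to

$$
f_\mp=2T\int_0^\infty e^{-4\gamma_0h\pm(4/\omega)(1-\cos\omega h)}\,dh .
$$

Clearly $f_+\le T/2\gamma_0$, and Jensen's inequality gives $f_-\ge(T/2\gamma_0)\exp[4\omega/(\omega^2+16\gamma_0^2)]$. Take the parameters above with $\gamma_0=0.1$, so that $z=1$ corresponds to $f\approx0.763$. For $0.042<T<0.068$, the criterion $z>1$ predicts condensation and complete evaporation in every late cycle. By Eq. (23), the condensate is in fact permanent.

## VI. Conclusions and outlook

The first condensation time found in Ref. [7] is exact, but the subsequent dynamics is a free-boundary problem. We have bounded its condensate fraction for all protocols and obtained sharp onset and relaxation laws for the power-law protocols, apart from the late-time lag for $d=1$ and $\beta>0$. Two dimensions are critical. Above them, relaxation is algebraic, and the protocol controls the final amount of condensate as well as the time at which it appears.

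These results concern the deterministic mean-field equation with a sharp edge. A residual diffusivity or a finite particle size would stop the core from shrinking, and we expect the stored condensate then to have a long but finite lifetime. Finding this lifetime, and the analogue of Eq. (21) for potentials with several minima, are natural next steps.

## Appendix A: Existence and uniqueness

Existence follows from the standard construction for filtration equations [13]. Replace $\min(\rho,\rho_c)$ by smooth functions that vanish at zero, have slopes between $1/n$ and $1+1/n$, and converge to it as $n\to\infty$. The resulting equations are uniformly parabolic. Their solutions conserve mass, preserve radial monotonicity, and obey the maximum principle for $u$ and Eq. (5).

Applied to translates, Eq. (5) gives equicontinuity in space in $L^1$. The equation then gives equicontinuity in time, and the bounded second moment prevents loss of mass at infinity. A subsequence therefore converges in $L^1$, locally uniformly in time, and the listed properties pass to the limit.

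For uniqueness we use the resolvent method of Ref. [14]. Let $p=u_1-u_2$, $q=v_1-v_2$ and $\mathcal R=(1-\nabla^2)^{-1}$. Since $pq\ge q^2$, we have in $L^2$

$$
\frac{d}{d\tau}\langle p,\mathcal Rp\rangle=-2\langle p,q\rangle+2\langle\mathcal Rp,q\rangle\le\tfrac12\|\mathcal Rp\|^2\le\tfrac12\langle p,\mathcal Rp\rangle .
$$

Thus $p$ vanishes if it does so initially. Compactness and uniqueness together also show that the solution at a fixed time depends continuously in $L^1$ on the height of a rectangular pulse.

## Appendix B: Derivation of the equation for the core

Consider the parabolic obstacle problem

$$
v\le\theta,\qquad \partial_\tau v\le\nabla^2v,\qquad \text{with equality where } v<\theta,
$$

with our Gaussian initial state. It has a unique bounded solution. This solution lies locally in the parabolic Sobolev spaces $W^{2,1}_p$, $p<\infty$, and satisfies [15]

$$
\partial_\tau v-\nabla^2v=(\partial_\tau\theta)\,\mathbf 1_{\{v=\theta\}}\quad\text{almost everywhere.} \tag{B1}
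$$

We have $0<v\le u_G$. For $\tau\le\tau_c$ the two coincide, so we may extend $v$ as a Gaussian to $\tau>-\sigma^2/2$.

We show that $v/\theta$ is non-decreasing at each point $\mathbf y_0$ for $\tau>\tau_c$. The inequality is of Li-Yau type [16], and we obtain it from Appell's symmetry of the heat equation [17].

Since $\partial_\tau a^2=2\kappa/T$, the function $a^2$ is convex in $\tau$. Fix $\tau_2>\tau_c$, and let $\tau_*$ be the zero of the tangent to $a^2$ at $\tau_2$. Then $\sigma^2+2\tau_*=a^2fS>0$, with the right side taken at $\tau_2$. Convexity implies that $a^2/(\tau-\tau_*)$ is non-increasing on $\max(0,\tau_*)<\tau\le\tau_2$. Equivalently, $(\tau-\tau_*)^\nu\theta$ is non-decreasing there.

For small $c>0$, put $\mu=1+c(\tau-\tau_*)$ and $\tilde\tau=\tau_*+(\tau-\tau_*)/\mu$, and define

$$
\tilde v(\mathbf y,\tau)=\mu^{-\nu}e^{-c|\mathbf y-\mathbf y_0|^2/4\mu}\;v\Big(\mathbf y_0+\frac{\mathbf y-\mathbf y_0}{\mu},\,\tilde\tau\Big).
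$$

By Appell's symmetry, $\tilde v$ is a subsolution of the heat equation, and $\tilde v\le v$ at $\tau_*$. On the contact set $\{v=\theta\}$ we have $\tau\ge\tau_c>0$, so $\tilde\tau\ge0$ for small $c$, and

$$
\tilde v\le\Big(\frac{\tilde\tau-\tau_*}{\tau-\tau_*}\Big)^{\nu}\theta(\tilde\tau)\le\theta(\tau)=v .
$$

Elsewhere $v$ solves the heat equation. The maximum principle therefore gives $\tilde v\le v$ on $[\tau_*,\tau_2]$.

Evaluate this at $(\mathbf y_0,\tau_2)$ and let $c\to0$. The lower left derivative of $\ln v$ is at least $-\nu/(\tau_2-\tau_*)$, which equals $\partial_\tau\ln\theta$ at $\tau_2$. As $\tau_2$ is arbitrary and $v$ is continuous, $v/\theta$ is non-decreasing.

The contact sets are therefore nested. It follows that

$$
u=v-\int_0^\tau(\partial_\tau\theta)\,\mathbf 1_{\{v=\theta\}}\,d\tau_1
$$

satisfies $\min(u,\theta)=v$, and by Eq. (B1) it solves Eq. (4). By uniqueness it is our solution. Radial monotonicity makes the contact set a ball, whose radius $aR$ is non-decreasing. Equivalently, $Qe^{2s}$ is non-decreasing.

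The ball contains the origin for $\tau\ge\tau_c$, because $v\ge u_G/z$. Duhamel's formula for Eq. (B1) at the origin then reads

$$
\theta(\tau)=z\theta(\tau)+\int_{\tau_c}^\tau\partial_\tau\theta(\tau_1)\,P\Big(\nu,\frac{(aR)^2(\tau_1)}{4(\tau-\tau_1)}\Big)d\tau_1 .
$$

Using $z\theta\propto e^{-ds}$, and hence $\theta'=-(d+\epsilon)\theta$, gives Eq. (9). Integrating $u-v$ over space gives Eq. (10).

## Appendix C: Onset of condensation

In the original variables, Eq. (B1) states that $w=1-\min(\rho,\rho_c)/\rho_c$ obeys

$$
\partial_tw=T\nabla^2w+\kappa\,\mathbf r\cdot\nabla w-d\kappa(1-w)\mathbf 1_{\{w>0\}} .
$$

The bounds $u_G/z\le v\le u_G$ give $0\le w\le r^2/2f$ and $R^2\le2f\ln z$.

Define $W_\lambda(\boldsymbol\xi,\zeta)=\lambda^{-1}w(\sqrt{\lambda T}\,\boldsymbol\xi,\,t_c+\lambda\zeta)$. These functions are bounded by a constant times $\xi^2$, and their zero sets lie in a fixed paraboloid. By the parabolic $W^{2,1}_p$ estimates, subsequences converge as $\lambda\to0$, locally uniformly and weakly in $W^{2,1}_p$. Any limit solves the obstacle problem

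$$
W\ge0,\qquad \partial_\zeta W-\nabla^2W=-d\kappa\,\mathbf 1_{\{W>0\}},\qquad W(\boldsymbol\xi,0)=T\xi^2/2f, \tag{C1}
$$

with $\kappa$, $f$ and $S$ now taken at $t_c$. The maximum principle gives uniqueness among functions of quadratic growth.

The solution is explicit. Let $\zeta_0=\xi^2/4\ell$. Set $W=0$ for $\zeta\ge\zeta_0$, and otherwise

$$
W=\int_\zeta^{\zeta_0}\Psi\,d\zeta_1,\qquad \Psi(\boldsymbol\xi,\zeta)=d\kappa S\left[1-\frac{\Gamma(1-\nu,\,\xi^2/4\zeta)}{\Gamma(1-\nu,\,\ell)}\right].
$$

The function $\Psi$ solves the heat equation, is positive for $\zeta<\zeta_0$, and vanishes at $\zeta_0$. Hence $W$ is non-negative and $C^1$, and where it is positive,

$$
\partial_\zeta W-\nabla^2W=-\nabla\zeta_0\cdot\nabla\Psi\big|_{\zeta_0}=-\frac{d\kappa S}{\ell^\nu e^\ell\,\Gamma(1-\nu,\ell)} .
$$

The denominator is the integral in Eq. (12), which increases from 0 to 1 with $\ell$. So the right side equals $-d\kappa$ precisely at the stated root.

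By scaling, $W(\boldsymbol\xi,0)$ is a multiple of $\xi^2$. As $\zeta\to0$ we have $\partial_\zeta W\to-d\kappa S$, so $\nabla^2W\to d\kappa(1-S)=dT/f$. This is the initial condition in Eq. (C1).

Weak convergence in the equation now shows that $\mathbf 1_{\{W_\lambda=0\}}$ converges weakly to the indicator of $\{\xi^2\le4\ell\zeta\}$. With Eq. (10), this gives the law for $\phi_c$ in Eq. (11). The law for $R$ follows because $aR$ is monotone. The argument is unchanged if $T$ varies with $\lambda$ and converges to a positive limit, which is the uniformity used in Sec. IV.

## Appendix D: Long-time behaviour

For $\beta=0$, Eq. (8) gives $S\propto e^{-2s}$ and $s\simeq\kappa t$. For $\beta>0$, it first gives $S\to0$, hence $s\simeq\int_0^t\kappa$, and then

$$
\epsilon\simeq\nu\,\frac{\dot\kappa}{\kappa^2}\simeq\frac{\nu\beta}{(1+\beta)s},\qquad \epsilon'=o(\epsilon). \tag{D1}
$$

In both cases $\epsilon\to0$ and $\limsup\epsilon'/\epsilon\le0$.

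Let $j=z\phi_c'$. Equations (9) and (10) give

$$
\delta'=\epsilon(1+\delta)-j,\qquad \delta(s)=z(s)\int_0^{s-s_c}\phi_c'(s-h)\,k\big(Q(s-h),h\big)\,dh, \tag{D2}
$$

where

$$
k(Q,h)=\Gamma(1+\nu)\,Q^{-\nu}e^{dh}\,P\Big(\nu,\frac{Q}{e^{2h}-1}\Big)-1 .
$$

The kernel $k$ is the average of $(1-e^{-2h})^{-\nu}e^{-q/(e^{2h}-1)}-1$ over $0<q<Q$ with weight proportional to $q^{\nu-1}$. Fix a small $\eta>0$. Using $e^x-1\ge x$ for the lower bound, we obtain

$$
(\nu-C_\eta Q)\,e^{-2h}\le k\le C_\eta\,e^{-2h}\qquad(h\ge\eta). \tag{D3}
$$

Below, constants written $C$ do not depend on $\eta$. Split the integral in Eq. (D2) at $h=\eta$, writing $\delta=\delta_<+\delta_>$, and define

$$
J(s)=z(s)\int_{s_c}^se^{-2(s-s_1)}\phi_c'(s_1)\,ds_1,\qquad J'=(\epsilon-2)J+j .
$$

Steps 1 to 5 assume $d\ge2$.

*Step 1: $\delta$ and $Q$ tend to zero.* We have $\delta_<\le C\eta$ because $P\le1$, and $\delta_>\le C_\eta J$ by Eq. (D3). Thus $\Sigma=\delta+J$ obeys

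$$
\Sigma'=\epsilon(1+\Sigma)-2J\le\epsilon(1+\Sigma)-\frac{2(\Sigma-C\eta)}{1+C_\eta}.
$$

Hence $\limsup\Sigma\le C\eta$ for every $\eta$, and $\delta,J\to0$. Monotonicity of $Qe^{2s}$ gives $Q(s)^\nu\le CJ(s+1)$, so $Q\to0$.

*Step 2: $\delta_>$ is eventually positive.* By Step 1, $\phi_c\to1-1/z(\infty)$. The remaining increase of $\phi_c$ after time $s$ is at least $1/z(s)-1/z(\infty)$. In both cases this exceeds a positive multiple of $e^{-2s}$. Therefore $\int^\infty e^{2s}\phi_c'\,ds$ diverges. Since $Q\to0$, the lower bound in Eq. (D3) gives $\delta_>\ge0$ for large $s$.

*Step 3: the recent past.* The inequality $\Gamma(1+\nu)P(\nu,x)\ge e^{-1}\min(x,1)^\nu$ shows that, for $h,Q\le\eta$, the term $-1$ in $k$ is a relative correction of order $\eta$. For large $s$, therefore,

$$
\delta_<=\big(1+O(\eta)\big)\,d\int_0^\eta P\Big(\nu,\frac{Q(s-h)}{e^{2h}-1}\Big)dh .
$$

On this interval, $e^{-2\eta}Q(s-\eta)\le Q(s-h)\le e^{2\eta}Q(s)$ and $2h\le e^{2h}-1\le2he^{2\eta}$. For a constant $Q\to0$,

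$$
d\int_0^\eta P\Big(\nu,\frac Q{2h}\Big)dh=\frac{d}{\Gamma(\nu)}\int_0^\infty\min\Big(\eta,\frac Q{2x}\Big)x^{\nu-1}e^{-x}dx\simeq\Lambda(Q).
$$

Combining these estimates with Step 2, for large $s$,

$$
(1-C\eta)\,\Lambda\big(Q(s-\eta)\big)\le\delta(s)\le(1+C\eta)\,\Lambda\big(Q(s)\big)+C_\eta J(s). \tag{D4}
$$

*Step 4: $\delta$ varies slowly.* Equation (D2) gives $\delta(s+\eta)\le\delta(s)+C\epsilon(s)$. The left inequality in Eq. (D4) then gives $\Lambda(Q)\le C(\delta+\epsilon)$. Since $Q^\nu=o(\Lambda(Q))$, we get $j=o(\delta+\epsilon)$. Consequently

$$
(\delta/\epsilon)'\ge1-o(1)\,(1+\delta/\epsilon),
$$

which forces $\delta/\epsilon\to\infty$. Thus $j=o(\delta)$ and $\delta'=o(\delta)$.

It follows that $(J/\delta)'=-(2+o(1))J/\delta+o(1)$, so $J=o(\delta)$. Also $\delta(s+\eta)\simeq\delta(s)$. Letting $\eta\to0$ in Eq. (D4) proves Eq. (13).

*Step 5: integration.* Equations (10), (13) and (D2) now give

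$$
\delta'=(1+o(1))\,\epsilon-(1+o(1))\,F(\delta),\qquad F(\delta)=\begin{cases}c_d\,\delta^\nu,& d\ge3,\\ 2\delta/\ln(1/\delta),& d=2.\end{cases} \tag{D5}
$$

For $\beta=0$, we have $\epsilon=O(e^{-2s})$ and $\delta=e^{-o(s)}$, so the first term is negligible. Integrating, and using $\phi_B-\phi_c\simeq(1-\phi_B)\delta$, gives Eq. (14) for $d\ge2$.

For $\beta>0$, write $\epsilon\simeq c/s$ and define $\delta_\pm$ by $F(\delta_\pm)=(1\pm\eta)c/s$. Then $\delta_\pm'=o(1/s)$. For large $s$, Eq. (D5) gives $(\delta-\delta_+)'\le-c\eta/2s$ whenever $\delta\ge\delta_+$, and $(\delta-\delta_-)'\ge c\eta/2s$ whenever $\delta\le\delta_-$. Since $\int ds/s$ diverges, $\delta$ eventually stays between $\delta_-$ and $\delta_+$. Thus $2Q^\nu/\Gamma(\nu)\simeq\epsilon$, which with Eq. (D1) is Eq. (16).

*One dimension, $\beta=0$.* Let $u_c$ be the stationary profile $\rho_ce^{-\kappa r^2/2T}$ written in the variables of Eq. (4). For $\tau\ge\tau_c$ we have $v\ge u_G/z\ge u_c$, because $S>0$. The difference $v-u_c$ is a subsolution of the heat equation that vanishes at $y=0$. Comparison with the Dirichlet problem on each half-line gives

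$$
N(\phi_B-\phi_c)=\int(v-u_c)\le2\int_0^\infty(v-u_c)(y,\tau_c)\,\mathrm{erf}\Big(\frac{y}{2\sqrt{\tau-\tau_c}}\Big)dy=O(e^{-\kappa t}).
$$

By Eq. (10), $N\dot\phi_c=2\kappa\rho_c(aR)e^{-\kappa t}$. The non-decreasing function $aR$ must therefore have a finite positive limit. Integrating from $t$ to infinity gives the first line of Eq. (14).

## Appendix E: Attainable final states

*Convergence.* After the last change of the trap, choose units with $T=\kappa_\infty=1$. Let $g=\min(\rho,\rho_c)$, let $n(t)=\int g=N(1-\phi_c)$, and let $G$ be the unit Gaussian. The free energy

$$
\mathcal F=\int\big[\rho\ln(g/\rho_c)-g+r^2\rho/2\big]
$$

is finite and bounded below. Its dissipation is

$$
\mathcal D=\int\frac{|\nabla g+\mathbf r\rho|^2}{\rho}\ \ge\ \int\frac{|\nabla g+\mathbf rg|^2}{g}\ \ge\ \frac{\|g-nG\|_1^2}{n}.
$$

The first inequality holds because $\nabla g=0$ almost everywhere on the core. The second combines the Gaussian logarithmic Sobolev inequality [18] with Pinsker's inequality. The energy identity for the approximations of Appendix A, together with lower semicontinuity of the convex functional $\mathcal D$, gives $\int^\infty\mathcal D\,dt<\infty$.

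Take any sequence of times tending to infinity along which $\mathcal D\to0$ and $n$ converges, say to $n_\infty$. Along it, $g\to n_\infty G$ in $L^1$. Hence $n_\infty G\le\rho_c$, and $n_\infty G$ is a stationary solution. By Eq. (5),

$$
\int(n_\infty G-\rho)_+\to0\qquad\text{as }t\to\infty. \tag{E1}
$$

This implies $n_\infty=\liminf n(t)$, so $n_\infty$ is the same for all such sequences. Since $\mathcal D$ is integrable, $\int_t^{t+1}|n-n_\infty|\to0$. Equation (17) then gives $m\to d\,n_\infty$, and with Eq. (E1),

$$
\int r^2|\rho-n_\infty G|=m-d\,n_\infty+2\int r^2(n_\infty G-\rho)_+\to0 .
$$

Because $g$ is bounded, $g\to n_\infty G$ in $L^1$, and $\phi_c$ converges. The inequalities $n_\infty G\le\rho_c$ and $n_\infty\le N$ give $\phi_c^\infty\ge\phi_B$. Since $z$ is bounded, Eq. (6) gives $\phi_c^\infty<1$.

*One and two dimensions.* If $\phi_c^\infty=0$, then $\phi_B=0$ as well. Suppose $\phi_c^\infty>0$. Since $u\le\bar\rho$, the core contains a fixed ball $|\mathbf y|\le Y_0$ at all late times.

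Let $u_c$ be the saturated stationary profile of the final trap, as in Appendix D. As $u_c\le\theta$, we have $(u_c-u)_+=(u_c-v)_+$. By Eq. (5), this function is a subsolution of the heat equation, and it vanishes on the fixed ball. Its mass is therefore at most that of freely diffusing particles absorbed on the ball.

Brownian motion in $d\le2$ hits every ball with probability one, so this mass tends to zero. Hence $n_\infty\ge\int u_c$, which gives $\phi_c^\infty\le\phi_B$.

*Three or more dimensions.* Fix $t_1>0$, and take $\kappa=K\ge\kappa_\infty$ for $t<t_1$ and $\kappa=\kappa_\infty$ afterwards. For $K=\kappa_\infty$, the function $z$ is monotone, and Eq. (6) gives $\phi_c^\infty=\phi_B$. As $K\to\infty$,

$$
(d-2)\int_0^\infty a^{2-d}dt\le\frac1K+\frac{e^{-(d-2)Kt_1}}{\kappa_\infty}\to0 ,
$$

so Eq. (20) gives $\phi_c^\infty\to1$.

For two pulse heights, Eq. (5) bounds the difference of the values of $N\phi_c^\infty$ by the $L^1$ distance between the densities at $t_1$. By Appendix A, $\phi_c^\infty$ is therefore continuous in $K$. It takes every value in $[\phi_B,1)$, which completes the proof of Eq. (21).
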